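# Optimal and Dimension-Free Sampling for Status Updates in Multi-source Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $m$ sources that share a channel with i.i.d. random delay, and we seek the scheduler and sampler that minimize the total-average age-penalty (Ta-AP). Bedewy, Sun, Kompella, and Shroff solved this problem for finitely many service and waiting times, using a dynamic program whose size is exponential in $m$. We allow arbitrary service time distributions and arbitrary waiting times. We prove that the Maximum Age First (MAF) scheduler and a monotone threshold sampler are jointly optimal, and we give a necessary and sufficient condition for the optimality of zero-wait sampling. Computing the optimum exactly is #P-hard, even for a linear penalty. For penalties that satisfy a doubling condition, however, a $(1+\epsilon)$-optimal policy is given by a linear program whose size is bounded independently of $m$ and of the distribution. For a linear penalty and any fixed finite distribution, such a policy can be computed in time polynomial in $m$ and $1/\epsilon$.

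## I. Introduction

Age of information measures data freshness by the time elapsed since the newest delivered update was generated [3]. When updates can be generated at will and the channel delay is random, it may pay to leave the channel idle before sampling [4], [5]. For a single source, the best waiting rule is known for general delays and penalties: sample once the expected penalty at the next delivery reaches the optimal average penalty [6].

Much less is known when several sources share the channel. Bedewy, Sun, Kompella, and Shroff [1] showed that the MAF scheduler is optimal. Their main theorem [1, Theorem 6] pairs it with a sampler found by relative value iteration. That theorem requires the service and waiting times to lie in finite sets $\mathcal Y$ and $\mathcal Z$, and the iteration runs over as many as $|\mathcal Y|^m|\mathcal Z|^{m-1}$ states. They also gave a sufficient condition for zero-wait optimality, and a water-filling heuristic supported by simulations.

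In this paper, we remove the finiteness assumptions and, at an arbitrarily small loss, the exponential dependence on $m$. Our contributions are as follows:

- We find an optimal policy for any non-decreasing penalty and any service time distribution, subject only to integrability (Theorem 3). Its waiting time is a non-increasing, 1-Lipschitz function of the ages, and it extends the rule of [6] to $m$ sources.

- We determine exactly when the zero-wait sampler is optimal (Theorem 4). For a linear penalty, the condition is $\operatorname{ess\,inf}Y\ge \mathbb E[Y^2]/((m+1)\mathbb E[Y])$.

- We show that the optimal Ta-AP and the optimal waiting time are #P-hard to compute, even for a linear penalty (Theorem 6).

- If the penalty satisfies $g(2x)\le Kg(x)$, we obtain a $(1+\epsilon)$-optimal policy from a linear program of size $(2/\epsilon)^{O_K(1/\epsilon)}$, for every $m$ and every distribution (Theorem 7). For a linear penalty and a fixed finite distribution, we make the dependence on $1/\epsilon$ polynomial (Theorem 8).

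## II. Related Works

Optimal waiting for one source was studied in [4]–[6], and exact conditions for zero-wait optimality appear in [5]–[7]. The multi-source problem was posed in [2] for a linear penalty and in [1] for general penalties. These two papers are the closest to ours, and we use their scheduling result and their parametric treatment of the ratio objective.

Later studies have considered related models. The samplers in [8] and [9] wait once per round of updates. Our sampler in Section V generalizes this idea by waiting at $k$ points of each round. A separation principle with MAF scheduling was established for fusion estimation in [10], and constant-factor scheduling guarantees for stochastic arrivals were given in [11]. We are not aware of an earlier exact zero-wait criterion, hardness result, or approximation scheme for the problem of [1] with $m>1$.

Two ideas come from lost-sales inventory theory, where a long lead time plays a role similar to that of $m$. Zipkin [12] used submodularity in cumulative variables to obtain monotone policies, and we adapt this method in Theorem 3. Xin and Goldberg [13] showed that a constant-order policy approaches optimality exponentially fast in the lead time. Theorem 8(i) is an analogue of their result.

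## III. Model and Formulation

### A. Notations

Vectors are compared componentwise, $\mathbf 1$ is the all-ones vector, and $[x]^+=\max\{x,0\}$. Derivatives of convex functions are right derivatives unless stated otherwise. In sums over time, $O(1)$ denotes a term that stays bounded as the horizon grows.

### B. System Model

Packets are sent one at a time. Packet $i$ is generated at time $S_i$ and delivered at time $D_i=S_i+Y_i$. After a waiting time $Z_i\ge0$, the next packet is generated at $S_{i+1}=D_i+Z_i$, where $D_0=0$. The service times $Y_i\geq 0$ are i.i.d. copies of $Y$, with mean $\mu\in(0,\infty)$. We write $T_n=Y_1+\dots+Y_n$ and $y_{\inf}=\operatorname{ess\,inf}Y$.

The age $\Delta_l(t)$ of source $l$ is the time since its newest delivered packet was generated. The initial ages are given. All sources have the same non-decreasing penalty $g:[0,\infty)\to\mathbb R$. Adding a constant to $g$, or changing it at its jumps, does not affect the optimal policies. We therefore take $g$ to be non-negative and right-continuous. With $G(x)=\int_0^xg$, we assume throughout that

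$$\mathbb E[G(c+T_{m+1})]<\infty\quad\text{for all }c\ge0.\tag{1}$$

For $g(x)=x^p$ this means $\mathbb E[Y^{p+1}]<\infty$, and for $g(x)=e^{ax}$ it means $\mathbb E[e^{aY}]<\infty$. In both cases, every policy has infinite cost otherwise.

### C. Decision Policies

At time $D_i$, a scheduler chooses the source of packet $i+1$ and a sampler chooses $Z_i$, with $\mathbb E[Z_i]<\infty$. Both choices are measurable with respect to $\mathcal F_i$, which is generated by $Y_1,\dots,Y_i$ and an independent random seed. A sampler is *bounded* if all its waiting times are at most some constant.

### D. Optimization Problem

Let $C_n=\mathbb E\big[\sum_{l=1}^m\int_0^{D_n}g(\Delta_l(t))\,dt\big]$. The Ta-AP of a policy is $\limsup_n C_n/\mathbb E[D_n]$, and we seek

$$\beta^\star=\inf_{\text{policies}}\ \limsup_{n\to\infty}\frac{C_n}{\mathbb E[D_n]}.\tag{2}$$

Since all waiting times are allowed, $\beta^\star$ is at most the optimum of [1] for every choice of $\mathcal Z$. A policy is *$(1+\epsilon)$-optimal* if its Ta-AP is at most $(1+\epsilon)\beta^\star$.

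## IV. Optimal Decision Policy

### A. Optimal Scheduler

The MAF scheduler always serves a source of largest age.

**Proposition 1** ([1, Proposition 1 and Remark 1]). *For every sampler, the MAF scheduler minimizes the Ta-AP. The sets of service and waiting times need not be finite or bounded.*

From now on we use MAF, with ties broken so that the sources are served in cyclic order. Represent the initial ages by generation times $S_{1-m}\le\dots\le S_0\le0$. The sorted age vectors at times $D_i$ and $S_{i+1}$ are

$$\mathbf a(i)=(D_i-S_{i-m+l})_{l=1}^m,\qquad \mathbf b(i)=\mathbf a(i)+Z_i\mathbf 1.$$

They lie in $\mathcal A=\{\mathbf a:a_1\ge\dots\ge a_m\ge0\}$ and evolve as

$$\mathbf a(i+1)=\sigma(\mathbf b(i),Y_{i+1}),\qquad \sigma(\mathbf b,y)=(b_2+y,\dots,b_m+y,y).\tag{3}$$

### B. Reformulation of Problem (2)

Let $W_i=b_1(i)=S_{i+1}-S_{i+1-m}$. For $i\ge m$, this is the moving sum $\sum_{j=i-m+1}^i(Y_j+Z_j)$. Define

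$$\phi(w)=\mathbb E[G(w+Y)-G(Y)],\qquad \psi_\beta(w)=\phi(w)-\beta w/m.$$

The function $\phi$ is convex, with $\phi(0)=0$ and $\phi'(w)=\mathbb E[g(w+Y)]$.

**Lemma 2.** *The following assertions hold.*

*(i) For every bounded sampler and every $\beta$,*

$$C_n-\beta\,\mathbb E[D_n]=\sum_{i=0}^{n-1}\mathbb E[\psi_\beta(W_i)]+O(1).\tag{4}$$

*In particular, the zero-wait sampler has Ta-AP $\bar\Delta_0=\mathbb E[\phi(T_m)]/\mu$.*

*(ii) There is a finite $u$ with $mg(u)\ge\bar\Delta_0$. Restricting the waiting times to $[0,u]$ does not change $\beta^\star$.*

*Proof.* See Appendix A. ∎

The sampler thus controls a convex function of the moving sums $W_i$. All of our results rest on this form of the problem.

### C. Optimal Sampler

**Theorem 3.** *There is a continuous convex function $Q$ on $\mathcal A$ such that*

$$Q(\mathbf b)=\psi_{\beta^\star}(b_1)+\mathbb E\Big[\min_{z\ge0}Q(\sigma(\mathbf b,Y)+z\mathbf 1)\Big],\tag{5}$$

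*and the smallest minimizer $z^\star(\mathbf a)$ of $z\mapsto Q(\mathbf a+z\mathbf 1)$ on $[0,\infty)$ has the following properties.*

*(i) The MAF scheduler and the sampler $Z_i=z^\star(\mathbf a(i))$ form an optimal solution of Problem (2). They satisfy $C_n=\beta^\star\mathbb E[D_n]+O(1)$.*

*(ii) The function $z^\star$ is non-increasing, takes values in $[0,u]$, and satisfies $z^\star(\mathbf a+t\mathbf 1)=[z^\star(\mathbf a)-t]^+$ for $t\ge0$. Hence it is 1-Lipschitz in the maximum norm.*

*(iii) Suppose that $g$ is continuous or that $Y$ has no atoms. Let*

$$I(\mathbf b)=\sum_{l=1}^m\mathbb E\big[g(b_l+D_l-S_1)\big],$$

*where $\mathbf b(0)=\mathbf b$ and all later waiting times follow $z^\star$. Then $I(\mathbf a+z\mathbf 1)$ is non-decreasing in $z>0$, and*

$$z^\star(\mathbf a)=\inf\{z>0: I(\mathbf a+z\mathbf 1)\ge\beta^\star\}.\tag{6}$$

*Moreover, $I(\mathbf a+z^\star(\mathbf a)\mathbf 1)\ge\beta^\star$, with equality if $z^\star(\mathbf a)>0$.*

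*Proof.* The effect of the initial ages disappears after $m$ deliveries, which gives the compactness needed for a vanishing-discount argument. Monotonicity follows from submodularity in the generation times. For details, see Appendix B. ∎

The index $I$ adds up, over the sources, the expected penalty just before each source's next delivery. For $m=1$, (6) is the rule of [6]. For $m>1$ it is implicit, because $I$ depends on the next $m-1$ waiting times.

### D. Optimality of the Zero-wait Sampler

Whether one should wait at all has an explicit answer.

**Theorem 4.** *The zero-wait sampler is optimal if and only if*

$$\sum_{l=1}^m\mathbb E\big[g\big((m+1-l)\,y_{\inf}+T_l\big)\big]\ \ge\ \bar\Delta_0.\tag{7}$$

*Proof.* See Appendix C. ∎

### E. Special Case of $g(x)=x$

Here $\phi(w)=w^2/2+\mu w$, and

$$\bar\Delta_0=\frac{m(m+1)}2\mu+t_0,\qquad t_0:=\frac{m\,\mathbb E[Y^2]}{2\mu}.$$

Let $\bar Z_k(\mathbf a)=\mathbb E[Z_k]$ under the optimal sampler started from $\mathbf a(0)=\mathbf a$.

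**Corollary 5.** *If $g(x)=x$, then*

$$z^\star(\mathbf a)=\Big[\frac{\beta^\star}m-\frac{(m+1)\mu}2-\frac1m\sum_{l=1}^m a_l-\sum_{k=1}^{m-1}\Big(1-\frac km\Big)\bar Z_k(\mathbf a)\Big]^+\le\frac1m\Big[t_0-\sum_{l=1}^m a_l\Big]^+.\tag{8}$$

*The zero-wait sampler is optimal if and only if*

$$y_{\inf}\ge\frac{\mathbb E[Y^2]}{(m+1)\mu}.\tag{9}$$

*Proof.* We have $I(\mathbf a+z^\star\mathbf 1)=\sum_l a_l+mz^\star+\frac{m(m+1)}2\mu+\sum_k(m-k)\bar Z_k$. Theorem 3(iii) and $\beta^\star\le\bar\Delta_0$ give (8). Substituting $g(x)=x$ in (7) gives (9). ∎

The water-filling sampler of [1] results from replacing the sum over $k$ in (8) by a constant. The sufficient condition of [1, Theorem 8] is (9) with an extra term $(m-1)\mu^2$ in the numerator. For example, if $Y$ is uniform on $\{1,3\}$, that condition fails for every $m$, while zero-wait is optimal exactly when $m\ge2$.

For one source, bisection finds $\beta^\star$ to any number of digits in polynomial time. The next theorem shows that this cannot extend to $m$ sources unless $\mathrm{FP}=\#\mathrm P$.

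**Theorem 6.** *Let $g(x)=x$. Given $m$ and $N$ in unary and a finite distribution with rational values and probabilities, it is #P-hard under Turing reductions to compute $\beta^\star$ within $2^{-N}$. The same holds for $z^\star(\mathbf 0)$.*

*Proof.* We encode a subset-sum instance in the rare events on which waiting is useful. For details, see Appendix D. ∎

## V. Low-complexity Sampler Design

### A. A Linear Program Whose Size Does Not Grow with $m$

Suppose that $g\not\equiv0$ and that, for some $K\ge1$,

$$g(2x)\le Kg(x)\quad\text{for all }x\ge0.\tag{10}$$

This covers all powers $x^p$, all polynomials with non-negative coefficients, and all concave penalties. It also covers $1+\lfloor x\rfloor$ and $1+\mathbb 1(x\geq q)$, so the stair and indicator penalties are handled with an extra additive error $\epsilon m$.

Fix $\epsilon\in(0,1]$. Let $\theta=2^{-d}$ be the largest power of two not exceeding $\epsilon/(16K)$. Choose $\omega>0$ with $\phi(\omega)\le\mathbb E[\phi(T_m)]\le\phi(2\omega)$, and set

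$$k=\min\{m,1/\theta\},\quad U=2(2K)^d\omega,\quad M=\frac{kU}\theta,\quad \delta=\frac{\theta\omega}{2k},\quad\gamma=\frac{\theta\omega}{2m},\quad N=\Big\lceil\frac{M+U}\delta\Big\rceil.$$

**Blocks.** Let $e_j=\lfloor jm/k\rfloor$. Block $j$ consists of the $n_j=e_j-e_{j-1}$ packets $e_{j-1}+1,\dots,e_j$, so any $k$ consecutive blocks contain $m$ packets. Let $B_j$ be the sum of $\gamma\lceil Y_i/\gamma\rceil$ over block $j$. A *block sampler* waits only at the ends of blocks. At time $D_{e_j}$, it chooses the block length $\xi_j=S_{e_j+1}-S_{e_{j-1}+1}$, subject to $\xi_j\ge B_j$.

We describe these choices by a finite decision process over the alphabet $\{0,\delta,\dots,N\delta,*\}$.

- **States:** The *input* of block $j$ is $\delta\lceil B_j/\delta\rceil$ if $B_j\le M$, and $*$ otherwise. The state $x$ consists of the phase $j\bmod k$, the previous $k-1$ outputs, and the current input. The letter $*$ is omitted for blocks where it has probability zero.

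- **Control action:** The action is the *output* $o$. If the state contains a $*$, the output must equal the input. Otherwise, it may be any numerical letter not below the input. We set $\xi_j=o$ for a numerical output and $\xi_j=B_j$ for the output $*$.

- **Transition probabilities:** The next input is independent of the past, with a distribution determined by the phase. This defines $\mathbb P(x'\mid x,o)$.

- **Cost and duration:** Replace each $*$ among the last $k$ outputs by an independent copy of the corresponding $B_l$, conditioned on $B_l>M$. Let $c(x,o)$ be $n_{j+1}$ times the expectation of $\phi$ at the sum of these $k$ values. Let $\ell(x,o)$ be the expectation of the last value.

Consider the linear program

$$\min_{y\ge0}\ \sum_{x,o}y(x,o)c(x,o)\quad\text{s.t.}\quad\sum_{x,o}y(x,o)\ell(x,o)=1,\quad\sum_o y(x',o)=\sum_{x,o}y(x,o)\mathbb P(x'\mid x,o)\ \ \forall x'.\tag{11}$$

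Given an optimal $y$, the *LP sampler* chooses $o$ in state $x$ with probability proportional to $y(x,o)$. It initializes its memory with a fictitious state-action pair of phase $0$, also drawn in proportion to $y$.

**Theorem 7.** *Under (10), the MAF scheduler and the LP sampler are $(1+\epsilon)$-optimal. The program (11) has $(2/\epsilon)^{O_K(\min\{m,1/\epsilon\})}$ variables and constraints, whatever the service time distribution.*

*If $g$ is a fixed polynomial with non-negative rational coefficients and the distribution is finite and rational, the sampler can be computed in time $(2/\epsilon)^{O_K(\min\{m,1/\epsilon\})}$ times a polynomial in $m$ and the input length.*

*Proof.* We turn the sampler of Theorem 3 into a block sampler by shifting the blocks at random and postponing each waiting time to the end of its block. We then truncate and round. For details, see Appendix E. ∎

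### B. Polynomial Dependence on $1/\epsilon$

**Theorem 8.** *Let $g(x)=x$ and $\rho=\mathbb E[Y^2]/\mu^2$.*

*(i) If $m\ge2\rho$, then $\bar\Delta_0\le\big(1+\rho e^{-m/(32\rho)}\big)\beta^\star$.*

*(ii) Suppose that $Y$ takes $\nu$ rational values with rational probabilities. For every $m$, a $(1+\epsilon)$-optimal policy can be computed in time $(2/\epsilon)^c$ times a polynomial in the input length. The constant $c$ depends only on $\nu$ and an upper bound on $\rho$.*

*Proof.* For large $m$, waiting is exponentially rare, so the optimal sampler quickly forgets its past. For details, see Appendix F. ∎

## VI. Conclusion

We characterized an optimal multi-source policy for general service times and found the exact range in which zero-wait sampling is optimal. We showed that the optimum is #P-hard to compute exactly, but that it can be approximated without exponential dependence on the number of sources.

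The approximation results have large constants, and they leave two questions open. First, we do not know whether the running time can be polynomial in $1/\epsilon$ with an exponent independent of the distribution. Second, exponential penalties are covered by Theorems 3 and 4 but not by Theorem 7.

## Appendix A: Proof of Lemma 2

**Part (i).** The penalty accumulated between $D_i$ and $D_{i+1}$ is $\sum_l[G(b_l(i)+Y_{i+1})-G(a_l(i))]$. By (3), it equals

$$G(W_i+Y_{i+1})-G(Y_{i+1})+\sum_l\big[G(a_l(i+1))-G(a_l(i))\big].$$

Sum over $i<n$, and use the independence of $W_i$ and $Y_{i+1}$. Under a bounded sampler, each $a_l(n)$ is at most a constant plus a sum of $m$ service times. By (1), the telescoped term has bounded expectation, so $C_n=\sum_{i<n}\mathbb E[\phi(W_i)]+O(1)$. Also,

$$\sum_{i<n}W_i=mD_n-\sum_l a_l(n)+\sum_l a_l(0).$$

These two facts give (4).

**Part (ii).** If $g$ is unbounded, $u$ clearly exists. Otherwise, let $g_\infty=\sup g$. Then $\phi(w)\le g_\infty w$, so $\bar\Delta_0\le mg_\infty$. If the supremum is not attained, both inequalities are strict (the first for $w>0$). In either case $u$ exists.

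Let $\beta_u\le\bar\Delta_0$ be the infimum of the Ta-AP over samplers with waiting times in $[0,u]$. Given any sampler, define another by $Z_i'=\min\{Z_i,u\}$. This deletes the last $[Z_i-u]^+$ time units of each waiting period. During deleted time, every age is at least $u$, so the penalty rate is at least $mg(u)\ge\beta_u$. At the remaining times, the deletion can only decrease the ages. Hence

$$C_n-\beta_u\mathbb E[D_n]\ge C_n'-\beta_u\mathbb E[D_n'].$$

Along a subsequence, the right side is at least $-o(\mathbb E[D_n'])$. Since $\mathbb E[D_n]\ge\mathbb E[D'_n]$, the original sampler has Ta-AP at least $\beta_u$. ∎

## Appendix B: Proof of Theorem 3

Write $\psi=\psi_{\beta^\star}$. By Lemma 2, we may restrict all waiting times to $[0,u]$.

**Step 1: Construction of $Q$.** For $0<\alpha<1$, let $Q^0_\alpha=0$ and

$$Q_\alpha^{n+1}(\mathbf b)=\psi(b_1)+\alpha\,\mathbb E\Big[\min_{0\le z\le u}Q_\alpha^n(\sigma(\mathbf b,Y)+z\mathbf 1)\Big].\tag{12}$$

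By backward induction, $Q_\alpha^n(\mathbf b)$ is the minimum of $\sum_{i<n}\alpha^i\mathbb E[\psi(W_i)]$ over $Z_1,Z_2,\dots$, given $\mathbf b(0)=\mathbf b$.

Regard the waiting times as functions of the service times, and put $R_l=S_l-S_1$. Then

$$W_{l-1}=b_l+R_l,\qquad 0\le R_l\le mu+T_{l-1}\qquad(1\le l\le m),\tag{13}$$

while $W_i$ does not involve $\mathbf b$ for $i\ge m$. Use the same waiting times for two initial vectors, and note that $\mathbb E[\phi'(c+T_{m-1})]<\infty$ by (1). It follows, uniformly in $n$ and $\alpha$, that $Q_\alpha^n$ is Lipschitz on bounded sets and that

$$|Q_\alpha^n(\mathbf b)-Q_\alpha^n(\mathbf 0)|\le H(\mathbf b):=\sum_{l=1}^m\Big(\mathbb E[\phi(b_l+mu+T_{l-1})]+\frac{\beta^\star b_l}m\Big).$$

For $i\ge m$, $\mathbb E|\psi(W_i)|$ is bounded by a constant that does not depend on the sampler. Thus $Q_\alpha^n$ converges uniformly to some $Q_\alpha$, and $(1-\alpha)Q_\alpha(\mathbf 0)$ is bounded in $\alpha$.

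By the Arzelà–Ascoli theorem, there is a sequence $\alpha\to1$ along which $Q_\alpha-Q_\alpha(\mathbf 0)\to Q$ locally uniformly and $(1-\alpha)Q_\alpha(\mathbf 0)\to\lambda$. We have $|Q|\le H$, and $H(\sigma(\mathbf b,Y)+u\mathbf 1)$ is integrable by (1). Dominated convergence in (12) gives

$$\lambda+Q(\mathbf b)=\psi(b_1)+\mathbb E\Big[\min_{0\le z\le u}Q(\sigma(\mathbf b,Y)+z\mathbf 1)\Big].\tag{14}$$

**Step 2: Proof of (ii).** The recursion (12) preserves convexity, so $Q$ is convex. Since $\phi'(u)\ge g(u)\ge\beta^\star/m$, the function $\psi$ is non-decreasing on $[u,\infty)$. By (13), $Q_\alpha^n(\mathbf a+z\mathbf 1)$ is then non-decreasing in $z\ge u$, and so is $Q(\mathbf a+z\mathbf 1)$. Therefore $z^\star\le u$, and the constraint $z\le u$ in (14) can be dropped. Convexity along $\mathbf 1$ gives $z^\star(\mathbf a+t\mathbf 1)=[z^\star(\mathbf a)-t]^+$.

On the lattice $\{s_1\le\dots\le s_m\le t\}$, put $\hat Q(\mathbf s,t)=Q(t-s_1,\dots,t-s_m)$, and define $\hat Q^n_\alpha$ likewise. Then (12) reads

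$$\hat Q^{n+1}_\alpha(\mathbf s,t)=\psi(t-s_1)+\alpha\,\mathbb E\Big[\min_{t+Y\le t'\le t+Y+u}\hat Q_\alpha^n(s_2,\dots,s_m,t,t')\Big].$$

A convex function of $t-s_1$ is submodular. Minimizing a submodular function on a sublattice over one coordinate preserves submodularity [14], as do expectations and limits. Hence $\hat Q$ is submodular.

Let $\mathbf a\ge\mathbf a'$, $z=z^\star(\mathbf a)$, and $z'=z^\star(\mathbf a')$. If $z>z'$, submodularity gives

$$\hat Q(-\mathbf a,z')+\hat Q(-\mathbf a',z)\le\hat Q(-\mathbf a,z)+\hat Q(-\mathbf a',z').$$

Since $z'$ is a minimizer for $\mathbf a'$, we get $\hat Q(-\mathbf a,z')\le\hat Q(-\mathbf a,z)$. This contradicts the choice of $z$ as the smallest minimizer. So $z^\star$ is non-increasing.

Finally, if $t=\|\mathbf a-\mathbf a'\|_\infty$, then $z^\star(\mathbf a')\ge z^\star(\mathbf a+t\mathbf 1)\ge z^\star(\mathbf a)-t$. This proves the Lipschitz property.

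**Step 3: Proof of (5) and (i).** Each $b_l(i)$ is at most a constant plus a sum of $m+1-l$ service times. By (1), $\sup_i\mathbb E[H(\mathbf b(i))]<\infty$. Equation (14) gives

$$\mathbb E[\psi(W_i)]\ge\lambda+\mathbb E[Q(\mathbf b(i))]-\mathbb E[Q(\mathbf b(i+1))],$$

with equality under $z^\star$. Summing and using (4), we obtain $C_n-\beta^\star\mathbb E[D_n]\ge n\lambda+O(1)$, again with equality under $z^\star$.

Recall that $n\mu\le\mathbb E[D_n]\le n(\mu+u)$. If $\lambda>0$, every sampler has Ta-AP at least $\beta^\star+\lambda/(\mu+u)$. If $\lambda<0$, the sampler $z^\star$ has Ta-AP below $\beta^\star$. Both are impossible, so $\lambda=0$.

**Step 4: Proof of (iii).** Under the stated hypothesis, $\phi'$ is continuous. Applying (5) $m$ times gives, for any waiting times,

$$Q(\mathbf b)\le\sum_{l=1}^m\mathbb E[\psi(b_l+R_l)]+\mathbb E[Q(\mathbf b(m))],$$

with equality under $z^\star$. The vector $\mathbf b(m)$ involves only the service and waiting times.

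Keep the waiting times that $z^\star$ generates from $\mathbf b$, and replace $\mathbf b$ by $\mathbf b+t\mathbf 1$. The right side becomes a differentiable function of $t$. It lies above $q(t)=Q(\mathbf b+t\mathbf 1)$ and equals it at $t=0$. Its derivative there is

$$\sum_l\mathbb E[\phi'(b_l+R_l)]-\beta^\star=I(\mathbf b)-\beta^\star.$$

Hence $q'_+(0)\le I(\mathbf b)-\beta^\star$. If $b_m>0$, we also get $I(\mathbf b)-\beta^\star\le q'_-(0)\le q'_+(0)$, where the last step is convexity.

Thus $z\mapsto Q(\mathbf a+z\mathbf 1)$ has derivative $I(\mathbf a+z\mathbf 1)-\beta^\star$ for $z>0$. This gives the monotonicity, (6), and the equality for $z^\star(\mathbf a)>0$. If $z^\star(\mathbf a)=0$, then $0\le q_+'(0)\le I(\mathbf a)-\beta^\star$. ∎

## Appendix C: Proof of Theorem 4

Write $\psi=\psi_{\bar\Delta_0}$ and $W_i^0=Y_{i-m+1}+\dots+Y_i$. Then $\mathbb E[\psi(W_i^0)]=0$. For $j\ge m$ and $\eta\ge0$, define

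$$J_j(\eta)=\sum_{i=j}^{j+m-1}\mathbb E[\psi'(W_i^0+\eta)\mid\mathcal F_j]=\sum_{l=1}^m\mathbb E\big[g(Y_{j+l-m}+\dots+Y_j+\eta+T_l')\mid\mathcal F_j\big]-\bar\Delta_0,$$

where $T_l'$ is an independent copy of $T_l$.

Consider a sampler whose waiting times are at most $\eta$. Since $W_i-W_i^0=\sum_{j=i-m+1}^iZ_j\le m\eta$, convexity gives

$$\psi'(W_i^0)(W_i-W_i^0)\le\psi(W_i)-\psi(W_i^0)\le\psi'(W_i^0+m\eta)(W_i-W_i^0).$$

Sum over $i$, collect the terms containing each $Z_j$, and condition on $\mathcal F_j$. By (4),

$$\sum_{j=m}^n\mathbb E[Z_jJ_j(0)]+O(1)\le C_n-\bar\Delta_0\mathbb E[D_n]\le\sum_{j=m}^n\mathbb E[Z_jJ_j(m\eta)]+O(1).\tag{15}$$

If (7) holds, then $J_j(0)\ge0$ almost surely. No bounded sampler beats $\bar\Delta_0$, and by Lemma 2 no sampler does.

Suppose that (7) fails. By right-continuity and dominated convergence, there are $\eta,\kappa>0$ such that $J_j(m\eta)\le-\kappa$ whenever the last $m$ service times are all at most $y_{\inf}+\eta$. This event has positive probability. Wait $\eta$ on this event, and do not wait otherwise. The right side of (15) then decreases linearly in $n$, so the Ta-AP is below $\bar\Delta_0$. ∎

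## Appendix D: Proof of Theorem 6

For $i\ge m$, let $A_i=\sum_{k=0}^{m-1}(m-k)Y_{i-k}$. Put $\Lambda=\mathbb E[([t_0-A_m]^+)^2]$ and $\Gamma=\bar\Delta_0-\beta^\star$.

**Lemma 9.** *If $g(x)=x$, every bounded sampler satisfies*

$$C_n-\bar\Delta_0\mathbb E[D_n]=\sum_{i=m}^n\mathbb E\Big[Z_i(A_i-t_0)+\frac m2Z_i^2+\sum_{k=1}^{m-1}(m-k)Z_iZ_{i-k}\Big]+O(1).\tag{16}$$

*Consequently, $\Gamma\le\Lambda/(2m\mu)$.*

*Proof.* In Appendix C, we now have $J_i(0)=A_i-t_0$. The expansion of $\psi(W_i)$ around $W_i^0$ has the exact remainder $\frac12(W_i-W_i^0)^2$. Summing gives (16). The cross terms are non-negative, so minimizing over $Z_i\ge0$ shows that each summand is at least $-\Lambda/(2m)$. Now divide by $\mathbb E[D_n]\ge n\mu$. ∎

We reduce from the following #P-complete problem (see [15]). Given positive integers $w_1,\dots,w_m$ and $v\le\sum_jw_j$, count the vectors $x\in\{0,1\}^m$ with $\sum_jx_jw_j=v$. We may assume $m\ge3$.

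**Step 1: Encoding.** For $1\le j\le m$ and $x\in\{0,1\}$, let

$$F=2\,m!,\qquad q=2m^2F\sum_jw_j,\qquad c_{j,x}=q^j+\frac{xFw_j}j,\qquad\tau_0=Fv+\sum_{j=1}^m jq^j.$$

The $2m$ numbers $c_{j,x}$ are distinct and even, and $\tau_0$ is even. Let $\Sigma=\sum_{l=1}^m l\,c_{j_l,x_l}$, where the pairs $(j_l,x_l)$ are independent and uniform.

No carries occur in base $q$. Thus $\Sigma=\tau_0$ requires $\sum_{l:j_l=j}l=j$ for every $j$. This forces $j_m=m$, then $j_{m-1}=m-1$, and so on. The lowest digit then requires $\sum_lx_lw_l=v$. Hence the desired count is $(2m)^m\,\mathbb P(\Sigma=\tau_0)$.

Put $\Psi(\tau)=\mathbb E[([\tau-\Sigma]^+)^2]$. For an integer $s$, the expression

$$([s+2]^+)^2-3([s+1]^+)^2+3([s]^+)^2-([s-1]^+)^2$$

equals $1$ if $s\in\{0,-1\}$ and $0$ otherwise. Since $\tau_0-\Sigma$ is even,

$$\mathbb P(\Sigma=\tau_0)=\Psi(\tau_0+2)-3\Psi(\tau_0+1)+3\Psi(\tau_0)-\Psi(\tau_0-1).$$

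It suffices to compute the integer $(2m)^m\Psi(\tau)$ for these four values of $\tau$.

**Step 2: The channel.** Fix one such $\tau$, and let

$$L=q^{m+1},\qquad t=\frac{m(m+1)}2L+\tau,\qquad p=\frac1{4(m+3)t^2(2m)^m}.$$

Note that $\tau\le L$ and $c_{j,x}<L$. Let $Y$ take each *low* value $L+c_{j,x}$ with probability $p/(2m)$. Let it take the *high* value $y_{\rm h}=2t/m\ge(m+1)L$ with probability $1-p$. All these numbers have polynomial length.

Since $(1-p)y_{\rm h}^2\le\mathbb E[Y^2]\le y_{\rm h}\mu$ and $\mu\le y_{\rm h}$, we have $(1-p)t\le t_0\le t$. Also, $\mu\ge t/m$.

If one of the service times in $A_i$ is high, then $A_i\ge\frac{m(m+1)}2L+mL>t$. Given that all are low, $t-A_i$ is distributed as $\tau-\Sigma$. Therefore,

$$p^m\big(\Psi(\tau)-2pt^2\big)\le\Lambda\le p^m\Psi(\tau)\le p^mt^2.$$

**Step 3: Recovering $\Psi(\tau)$.** Consider the sampler $Z_i=[t_0-A_i]^+/m$ for $i\ge m$. It satisfies $\mathbb E[Z_i]\le p^mt/m\le p\mu$. For $k\geq1$, a positive product $Z_iZ_{i-k}$ requires at least $m+1$ low values, so $\mathbb E[Z_iZ_{i-k}]\le p^{m+1}t^2/m^2$. By (16),

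$$\Gamma(1+p)\mu\ge\frac\Lambda{2m}-\frac{p^{m+1}t^2}2.$$

Lemma 9 gives $2m\mu\Gamma\le\Lambda\le p^mt^2$. Combining these bounds, we obtain

$$\Psi(\tau)-(m+3)pt^2\le\frac{2m\mu\,\Gamma}{p^m}\le\Psi(\tau).$$

The error term equals $(2m)^{-m}/4$. Since $\bar\Delta_0$ is explicit, polynomially many bits of $\beta^\star$ determine $(2m)^m\Psi(\tau)$.

**Step 4: The waiting time.** Suppose that $\mathbf b(0)=z\mathbf 1$ with $mz\ge t-1$. All service times exceed $L$. For $1\le k<m$, the sum of the ages at $D_k$ is therefore at least

$$(m-k)z+\frac{k(2m-k+1)}2L\ \ge\ t-1-\frac{k\tau}m+\frac{k(m-k)}2L\ \ge\ t,$$

where we used $m\ge3$ and $L\ge\max\{\tau,6\}$. By (8), the optimal sampler does not wait at these deliveries. Thus $I(z\mathbf 1)=mz+\frac{m(m+1)}2\mu$ for all such $z$.

Moreover, $\beta^\star-\frac{m(m+1)}2\mu=t_0-\Gamma>t-1$. Theorem 3(iii) now gives $mz^\star(\mathbf 0)=\beta^\star-\frac{m(m+1)}2\mu$. So $z^\star(\mathbf 0)$ determines $\beta^\star$. ∎

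## Appendix E: Proof of Theorem 7

By (10), $\phi'(2w)\le K\phi'(w)$, and hence $\phi(2w)\le2K\phi(w)$. Applying convexity to $x+y=(1-2\theta)x+\theta(2x)+\theta(y/\theta)$ gives

$$\phi(x+y)\le\big(1+(2K-2)\theta\big)\phi(x)+\theta\,\phi(y/\theta).\tag{17}$$

Write $\chi=1+2K\theta$. For a block sampler and $j\ge k$, let $V_j=\xi_{j-k+1}+\dots+\xi_j=W_{e_j}$. All sums over $j$ below run from $k$ to a horizon that tends to infinity.

**Step 1: Block ends control the cost.** Let $0\le r<n_{j+1}$. Then

$$W_{e_j+r}\le V_j+Y_{e_j+1}+\dots+Y_{e_j+r},$$

and these service times are independent of $V_j$. Define $f(r)=\mathbb E[\phi(V_j+Y_{e_j+1}+\dots+Y_{e_j+r})]$ for all $r\ge0$. Since $\phi$ is convex, the increments of $f$ are non-decreasing. Since $V_j$ is at least a sum of $m$ service times,

$$f(m)\le\tfrac12\mathbb E[\phi(2V_j)]+\tfrac12\mathbb E[\phi(2T_m)]\le2Kf(0).$$

If $k=m$, then $r=0$. Otherwise $r<m/k=\theta m$. In both cases, $f(r)\le f(0)+\frac rmf(m)\le\chi f(0)$. By Lemma 2, a bounded block sampler has Ta-AP at most

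$$\chi\cdot\limsup\frac{\sum_jn_{j+1}\mathbb E[\phi(V_j)]}{\sum_j\mathbb E[\xi_j]}.\tag{18}$$

**Step 2: Good waiting times of size at most $U$.** Let $B_j^0$ be the unrounded sum of the service times in block $j$. We construct $\mathcal F_{e_j}$-measurable $\zeta_j\in[0,U]$ such that $V_j^0=\sum_{l=j-k+1}^j(B_l^0+\zeta_l)$ satisfies

$$\sum_jn_{j+1}\mathbb E[\phi(V_j^0)]\le\chi\beta^\star\sum_j\mathbb E[B_j^0+\zeta_j]+O(1).\tag{19}$$

*Case 1: $\phi'(U)\ge\beta^\star/m$.* Draw $s$ uniformly from $\{0,\dots,m-1\}$. Simulate $z^\star$ on $s$ private copies of $Y$, followed by the real service times. Denote its waiting times and moving sums by $Z_i^\star$ and $W_i^\star$.

First let $\zeta_j$ be the sum of $Z^\star_{i+s}$ over the packets $i$ in block $j$. Then $V_j^0=W^\star_{e_j+s}$. After averaging over $s$, each term $\mathbb E[\phi(W_i^\star)]$ away from the two ends appears on the left of (19) with total weight

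$$\frac1m\sum_{j:\,i-m<e_j\le i}n_{j+1}=1.$$

By Theorem 3(i), (19) holds with $1$ in place of $\chi$.

Now replace each $\zeta_j$ by $\min\{\zeta_j,U\}$. Any $V^0_j$ that changes remains at least $U$, where $\phi'\ge\beta^\star/m$. Each $\zeta_l$ appears in $k$ consecutive sums $V_j^0$, whose weights add up to $m$. So the left side falls by at least $\beta^\star\sum_l\mathbb E[[\zeta_l-U]^+]-O(1)$. Up to $O(1)$, this matches the fall of the right side, and (19) follows.

*Case 2: $\phi'(U)<\beta^\star/m$.* Take $\zeta_j=U$ if $k$ divides $j$, and $\zeta_j=0$ otherwise. Then $V_j^0$ is distributed as $U+T_m$. By doubling and convexity,

$$\mathbb E[\phi(T_m/\theta)]\le(2K)^d\phi(2\omega)\le\phi(U).$$

By (17), $\mathbb E[\phi(V_j^0)]\le\chi\phi(U)\le\chi U\phi'(U)\le\chi\beta^\star U/m$. Any $k$ consecutive blocks have total weight $m$ and contain waiting time $U$, so (19) holds.

**Step 3: Truncation and rounding.** Put $\zeta_j'=0$ if one of $B_{j-k+1},\dots,B_j$ exceeds $M$, and $\zeta'_j=\zeta_j$ otherwise. Define

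$$\xi_j=\begin{cases}\delta\lceil(B_j+\zeta_j')/\delta\rceil,&B_j\le M,\\ B_j,&B_j>M.\end{cases}$$

These are admissible actions in the process of Section V-A, with the missing initial outputs taken to be $0$.

We have $V_j\le V_j^0+m\gamma+k\delta=V_j^0+\theta\omega$ and $\phi(\omega)\le\mathbb E[\phi(T_m)]\le\mathbb E[\phi(V_j^0)]$. By (17),

$$\mathbb E[\phi(V_j)]\le\chi\,\mathbb E[\phi(V_j^0)].$$

Markov's inequality gives $\mathbb E[\zeta_j-\zeta_j']\le\frac UM\sum_{l=j-k+1}^j\mathbb E[B_l]$. Since $kU/M=\theta$,

$$\sum_j\mathbb E[\xi_j]\ge(1-\theta)\sum_j\mathbb E[B_j^0+\zeta_j]-O(1).$$

For this sampler, the limit superior in (18) is thus at most $\chi^2\beta^\star/(1-\theta)$.

**Step 4: The linear program.** Consider any causal choice of admissible actions, and let $(x_j,o_j)$ be the state and action of block $j$. We claim that, for $j\ge k$,

$$\mathbb E[c(x_j,o_j)]=n_{j+1}\mathbb E[\phi(V_j)],\qquad\mathbb E[\ell(x_j,o_j)]=\mathbb E[\xi_j].\tag{20}$$

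Condition on the last $k$ outputs. If none is $*$, they determine $V_j$. Otherwise, the outputs before the first $*$ were chosen before that block began, and from that block on each output equals its input. The sums $B_l$ marked by $*$ are therefore conditionally independent, each with the law of $B_l$ given $B_l>M$. This proves (20).

We now use the standard occupation-measure argument [16]. Average the laws of $(x_j,o_j)$ over time under the sampler of Step 3, and take a limit point. It satisfies the balance equations in (11), and its mean duration is at least $m\mu/k>0$. After scaling, it is feasible, with objective value at most $\chi^2\beta^\star/(1-\theta)$. Since $c\ge0$, an optimal $y$ exists.

The balance equations give every phase the same mass under $y$. By induction, under the LP sampler, $(x_j,o_j)$ has the law proportional to $y$ on phase $j\bmod k$. By (20), the ratio in (18) tends to the value of (11). The LP sampler is bounded, so its Ta-AP is at most

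$$\frac{\chi^3}{1-\theta}\beta^\star\le\frac{(1+\epsilon/8)^3}{1-\epsilon/16}\beta^\star\le(1+\epsilon)\beta^\star.$$

**Step 5: Size and running time.** We have $N\le8(2K)^d\theta^{-4}+1=(2/\epsilon)^{O_K(1)}$. There are at most $k(N+2)^{k+1}$ state-action pairs, which gives the stated size.

For polynomial $g$, the moments of $Y$ determine $\mathbb E[\phi(T_m)]$, and $\omega$ can be chosen as a power of two. The variable $B_j/\gamma$ is an integer, and $M/\gamma=m(2/\epsilon)^{O_K(1)}$. Its probabilities up to $M/\gamma$ are computed by convolution. Its moments above that level follow by subtraction from its full moments. These determine all coefficients of (11) as rationals of polynomial length, and linear programs are solvable in polynomial time. ∎

## Appendix F: Proof of Theorem 8

**Part (i).** For $s\ge0$, we have $\mathbb E[e^{-sY}]\le\exp(-s\mu+s^2\rho\mu^2/2)$. Hence

$$\mathbb E[e^{-sA_i}]\le\exp\big(-sm^2\mu/2+s^2m^3\rho\mu^2/2\big).$$

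If $m\ge2\rho$, then $t_0=m\rho\mu/2\le m^2\mu/4$. The Chernoff bound with $s=1/(4m\rho\mu)$ gives

$$\mathbb P(A_i<t_0)\le\kappa:=e^{-m/(32\rho)}.$$

By Lemma 9, $\Gamma\le t_0^2\kappa/(2m\mu)=m\rho^2\mu\kappa/8$. Also, $\mathbb E[\phi(W_i)]\ge\frac12(\mathbb E[W_i])^2\ge\frac{m\mu}2\mathbb E[W_i]$ for $i\ge m$, so $\beta^\star\ge m^2\mu/2$. Therefore $\Gamma\le\rho\kappa\beta^\star$.

**Part (ii).** Choose $m_0\ge2\rho$ such that $m\le e^{m/(64\rho)}$ for all $m\ge m_0$. If $m<m_0$, use Theorem 7. If $m\ge m_0$ and $m\ge32\rho\ln(\rho/\epsilon)$, use the zero-wait sampler. It remains to treat

$$m_0\le m<32\rho\ln(\rho/\epsilon).$$

The sum of the ages at $D_i$ is at least $A_i$. By (8), the optimal waiting time $Z_i^\star$ is at most $\rho\mu/2$, and it vanishes when $A_i\ge t_0$.

Call a stretch of $2m$ consecutive packets *quiet* if $A_j\ge t_0$ for each of its last $m$ indices. This event depends only on the service times in the stretch. It fails with probability at most $m\kappa\le\sqrt\kappa$. At the end of a quiet stretch, the age vector of the optimal sampler is determined by the last $m$ service times.

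Let

$$J=\Big\lceil\frac{64\rho\ln(2\rho/\epsilon)}m\Big\rceil,\qquad L=2mJ\le192\rho\ln(2\rho/\epsilon).$$

For $i\ge L$, split the last $L$ packets into $J$ stretches. Put $\tilde Z_i=Z_i^\star$ if one of them is quiet, and $\tilde Z_i=0$ otherwise. Then $\tilde Z_i$ is a fixed function of the last $L$ service times, and

$$\mathbb E[Z_i^\star-\tilde Z_i]\le\frac{\rho\mu}2\kappa^{J/2}\le\frac{\epsilon\mu}4.$$

Reducing waiting times does not increase any $W_i$. By Lemma 2, this sampler has Ta-AP at most $\beta^\star/(1-\epsilon/4)\le(1+\epsilon/3)\beta^\star$.

Finally, we optimize over all tables that assign a waiting time in $[0,\rho\mu/2]$ to each of the $\nu^L$ words of service times. For a given $\beta$, minimizing $\mathbb E[\phi(W_i)]-\beta(\mu+\mathbb E[Z_i])$ is a convex quadratic program in the table entries. Its coefficients are found by enumerating $\nu^{L+m}$ words, and it is solvable in polynomial time [17]. Its minimum is non-positive exactly when some table has Ta-AP at most $\beta$.

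Bisection on $\beta\in[m^2\mu/2,\bar\Delta_0]$ finds a table within a factor $1+\epsilon/2$ of the best one in $O(\log(2/\epsilon))$ steps. This table is $(1+\epsilon)$-optimal. Since $\nu^{L+m}=(2\rho/\epsilon)^{O(\rho\ln\nu)}$, the running time is as claimed. ∎
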